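\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\def\kk{\Bbbk}
\def\Gm{\mathbb G_m}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\g{\mathfrak g}
\def\l{\mathfrak l}
\def\fsl{\mathfrak{sl}}
\def\X{\mathfrak X}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cV{\mathcal V}

\begin{document}

\title{Monogamous subsets and Kostant's theorem in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple, simply connected algebraic group in odd characteristic. Goodwin, Pengelly, Stewart and Thomas found the largest closed $G$-stable subvariety $\cV$ of the nilpotent cone such that an $\fsl_2$-triple $(e,h,f)$ with $e,f\in\cV$ is determined up to conjugacy by $e$. We drop the condition on $f$ and classify all triples through an element of $\cV$. This leads to an exact description of the nilpotent elements for which Kostant's conjugacy theorem holds. We also drop closedness, and find every $G$-stable subset on which triples correspond bijectively to orbits. In good characteristic we classify the $G$-completely reducible triples and obtain a bijection over the whole restricted nullcone.
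\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $\kk$ of characteristic $p>2$. Let $G$ be a simple, simply connected algebraic group over $\kk$, and let $\cN$ be the nilpotent cone of $\g=\Lie(G)$. By a \emph{triple} we mean elements $(e,h,f)$ of $\g$ with
\[ [h,e]=2e,\qquad [h,f]=-2f,\qquad [e,f]=h, \]
and we call this a triple \emph{through} $e$. In characteristic $0$, the triples through a nilpotent element $e$ form exactly one $C_G(e)$-class, by the theorems of Jacobson--Morozov and Kostant \cite{Kos59}. Stewart and Thomas showed that this remains true for all $e\in\cN$ precisely when $p$ exceeds the Coxeter number \cite[Theorem~1.1]{ST18}.

For smaller $p$ one can restrict to a $G$-stable subset $\X\subseteq\cN$ and study the map
\[ \kappa_\X:\{\text{triples }(e,h,f)\text{ with }e,f\in\X\}/G\longrightarrow \X/G,\qquad (e,h,f)\mapsto e. \]
In the language of Goodwin, Pengelly, Stewart and Thomas \cite{GPST}, the set $\X$ is \emph{monogamous} if $\kappa_\X$ is injective. It is \emph{$A_1$-$G$-cr} if each of these triples spans a $G$-completely reducible ($G$-cr) subalgebra. Let $\cV$ consist of those $x\in\cN$ with $x^{[p]}=0$ that are not distinguished in a Levi subalgebra having a factor of type $A_{p-1}$, omitting the subregular orbit when $(G,p)=(G_2,3)$.\footnote{The displayed definition in the arXiv version of \cite{GPST} reads `regular' for `distinguished'. The variety used in its tables and proofs is the one defined here.} Extending work of Goodwin and Pengelly on classical groups \cite{GP}, it is proved in \cite[Theorems~1.1 and~1.2]{GPST} that a \emph{closed} $G$-stable set $\X$ is monogamous if and only if it is $A_1$-$G$-cr, if and only if $\X\subseteq\cV$.

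That result leaves two questions. Its counterexamples outside $\cV$ take $f$ from the boundary of the orbit of $e$, so they say nothing about sets that are not closed, such as single orbits. Its uniqueness statement assumes $f\in\cV$, whereas Kostant assumes nothing about $f$. We address both questions.

Two orbits in odd characteristic have no complex counterpart, namely $(\tilde A_1)_3$ in $G_2$ and $(A_7)_3$ in $E_8$, both for $p=3$. The first lies in $\cV$ and admits no triple \cite[Theorem~1.7]{ST18}. We write $\cV'$ for $\cV$ with this orbit removed, so that $\cV'=\cV$ unless $(G,p)=(G_2,3)$.

\begin{theorem}\label{thm:sets}
Let $\X$ be any $G$-stable subset of $\cN$.
\begin{enumerate}
\item The map $\kappa_\X$ is bijective if and only if $\X\subseteq\cV'$.
\item If $(G,p)=(E_8,3)$, assume that $\X$ does not contain $(A_7)_3$. The following are equivalent: $\X$ is monogamous; $\X$ is $A_1$-$G$-cr; the triples with $e,f\in\X$ fall into finitely many $G$-classes; $\X\subseteq\cV$.
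\end{enumerate}
\end{theorem}

Each $e\in\cV'$ lies in a \emph{standard} triple $(e,\bar h,\bar f)$, which comes from a homomorphism $\SL_2\to G$; see Section~\ref{ss:cr}. Let $\g=\bigoplus\g(i)$ be the grading by the corresponding cocharacter $\tau$, and let $\g_e(i)$ be the centraliser of $e$ in $\g(i)$. Put
\[ C=C_G(e)\cap C_G(\tau),\qquad M_e=\g_e(p-2)\big/[\bar f,\g_e(p)]. \]

\begin{theorem}\label{thm:all}
Let $e\in\cN$.
\begin{enumerate}
\item If $e\in\cV'$, then $v\mapsto(e,\bar h,\bar f+v)$ induces a bijection from the $C$-orbits on $M_e$ to the $C_G(e)$-classes of all triples through $e$. A triple $(e,h,f)$ corresponds to $0\in M_e$ if and only if $f\in\cV$. The dimension of $M_e$ is the number of Jordan blocks of $\ad e$ of size $p-1$.
\item If $e\notin\cV$, there are infinitely many $C_G(e)$-classes of triples through $e$.
\end{enumerate}
Consequently, the triples through $e$ form exactly one $C_G(e)$-class if and only if $e\in\cV'$ and $\ad e$ has no Jordan block of size $p-1$.
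\end{theorem}

The monogamy of $\cV$ is the part of (i) concerning the zero orbit. For exceptional groups it was established in \cite{GPST} by computation in Magma. Our proof does not use those computations.

The bijection can be carried beyond $\cV$ by imposing complete reducibility. Let $\cN_p=\{x\in\g\mid x^{[p]}=0\}$. Call a triple \emph{restricted} if $e,f\in\cN_p$ and $h^{[p]}=h$, and \emph{$G$-cr} if its span is $G$-cr.

\begin{theorem}\label{thm:cr}
Suppose $p$ is good for $G$. The restricted $G$-cr triples are exactly the standard triples, and $(e,h,f)\mapsto e$ induces a bijection from their $G$-classes to the $G$-orbits on $\cN_p$.

More generally, a triple is $G$-cr if and only if, for some Levi subgroup with simple factors $L_1,\dots,L_r$, it is a sum of triples in the $\Lie(L_i)$, each of which is either standard through a distinguished element, or an irreducible representation $\fsl_2\to\Lie(L_i)=\fsl_p$.
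\end{theorem}

For classical groups Theorem~\ref{thm:cr} can be read off from the natural module. For exceptional groups the closest earlier results are \cite[Theorems~1.2, 1.5 and~1.6]{ST18} and the classification of maximal subalgebras in \cite{PS19}. The description of conjugacy classes in \cite{ST18} excludes the good primes $p=5$ for $E_6$, $p=5,7$ for $E_7$ and $p=7$ for $E_8$.

Several ideas below come from earlier work. Baby Verma modules are used to produce counterexamples in \cite{GP,GPST}, and the spaces $\g_e(rp-2)$ appear in \cite[Section~3.2]{GPST}. The largest nilpotent orbit meeting an $\fsl_2$-subalgebra is considered in \cite[Theorem~1.2]{ST18}. The expression for $f$ as a logarithmic derivative in Section~\ref{ss:lift} is a device from the theory of prehomogeneous vector spaces; see \cite{SK77,Kac80}.

\begin{remark}
We do not know whether the assumption on $(A_7)_3$ in Theorem~\ref{thm:sets}(ii) is necessary. Proposition~\ref{prop:A7} shows that the number of classes of triples with $e,f\in(A_7)_3$ is zero or infinite, but we have not decided which. The other statements above do not depend on the answer.
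\end{remark}

\section{Preliminaries}

Let $E,H,F$ be the usual basis of $\fsl_2$. We identify a triple with the homomorphism $\phi:\fsl_2\to\g$ sending $(E,H,F)$ to $(e,h,f)$. Define
\[ \xi_\phi(x)=\phi(x)^{[p]}-\phi(x^{[p]}),\qquad x\in\fsl_2. \]
By Jacobson's formula $\xi_\phi$ is $p$-semilinear. Its values centralise the image of $\phi$, and it vanishes exactly when $\phi$ is restricted.

A cocharacter $\lambda$ of $G$ defines a grading $\g=\bigoplus\g(i;\lambda)$ and a parabolic subgroup $P_\lambda=L_\lambda U_\lambda$ with Lie algebra $\g(\geq0;\lambda)$. We omit $\lambda$ from the grading when it is clear. We write $\g_e$ for the centraliser of $e$ in $\g$.

\begin{lemma}\label{lem:filt}
Suppose $e\in\g(2;\lambda)$ and $\g_e\subseteq\g(\geq0;\lambda)$. Then every triple $(e,h,f)$ has $h\in d\lambda(1)+\g_e$ and $f\in\g(\geq-2;\lambda)$.
\end{lemma}

\begin{proof}
The element $h-d\lambda(1)$ commutes with $e$. Thus $[e,f]=h$ has no component of negative degree. The components of $f$ of degree less than $-2$ therefore lie in $\g_e$, and so vanish.
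\end{proof}

\subsection{Nilpotent orbits and Hesselink strata}\label{ss:strata}

A \emph{Dynkin cocharacter} is a conjugate of the cocharacter given by the weighted Dynkin diagram of a complex nilpotent orbit. We use the following result of Hesselink \cite{Hes79} and Clarke--Premet \cite{CP13}, valid in every characteristic. For each Dynkin cocharacter $\tau$ there is a non-empty open $L_\tau$-stable subset $\g(2)^{ss}$ of $\g(2)$ such that the sets $Y_\tau=\g(2)^{ss}+\g(\geq3)$ satisfy:
\begin{itemize}
\item[(H1)] $\cN$ is the disjoint union of the \emph{strata} $G\cdot Y_\tau$, one for each weighted Dynkin diagram;
\item[(H2)] if $x$ and $g\cdot x$ both lie in $Y_\tau$, then $g\in P_\tau$.
\end{itemize}
It follows that $G\cdot Y_\tau$ has dimension $\dim\g-\dim\g(0)-\dim\g(1)$, which is that of the complex orbit. If $e\in\g(2)$ and $[\g(0),e]=\g(2)$, then $L_\tau\cdot e$ is dense in $\g(2)$, so $e\in Y_\tau$ and $C_G(e)\subseteq P_\tau$.

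For odd $p$ there are as many nilpotent orbits as over $\mathbb C$, except that there is one more for $(G_2,3)$ and for $(E_8,3)$; see \cite{LS12}. So each stratum is a single orbit, apart from one stratum in each of these two cases. Since the orbits are finite in number, each is stable under non-zero scalars.

We need to locate the extra orbit for $(E_8,3)$. Let $L$ be the standard Levi subgroup of type $A_7$, obtained by omitting the simple root $\alpha_2$ in Bourbaki's numbering. Put $e_0=\sum_{i\neq2}e_{\alpha_i}$. Let $\tau$ be the sum of the positive coroots of $L$, and let $\nu$ be the fundamental coweight for $\alpha_2$. Write $\g^j=\g(j;\nu)$ and $\g^j(i)=\g^j\cap\g(i;\tau)$, and choose a root vector $e_\beta\in\g^1(3)$.

\begin{lemma}\label{lem:A7}
Let $(G,p)=(E_8,3)$.
\begin{enumerate}
\item The map $\ad e_0$ is injective on $\g^j(i)$ if $i<0$ and $(j,i)\neq(\pm1,-3)$.
\item We have $e_\beta\notin[e_0,\g]$.
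\item The elements $e_0$ and $e_0+e_\beta$ lie in $Y_\tau$ and are not $G$-conjugate.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\g^0=\fsl_8\oplus\kk\,d\nu(1)$, so (i) holds for $j=0$. For $|j|=1,2,3$, the $\SL_8$-module $\g^j$ is the $k$th exterior power of the natural module or its dual, where $k=4-|j|$. It has a basis of root vectors indexed by the partitions $\mu$ with at most $k$ parts, each at most $8-k$. The vector $\mu$ has $\tau$-weight $2|\mu|-k(8-k)$, and $e_0$ sends it to the sum of the basis vectors obtained by adding one box.

In degrees with $|\mu|<8-k$, a box can always be added to the first row. The images then have distinct lexicographic leading terms, so $e_0$ is injective. For (i) this leaves $k=3$ with $|\mu|=5$ or $7$. These maps, and the one for $|\mu|=8$, are as follows.
{\small
\[\begin{array}{l|l|l}
5\mapsto51 & 52\mapsto53+521 & 53\mapsto54+531\\
41\mapsto51+42+411 & 511\mapsto521 & 521\mapsto531+522\\
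32\mapsto42+33+321 & 43\mapsto53+44+431 & 44\mapsto54+441\\
311\mapsto411+321 & 421\mapsto521+431+422 & 431\mapsto531+441+432\\
221\mapsto321+222 & 331\mapsto431+332 & 422\mapsto522+432\\
 & 322\mapsto422+332 & 332\mapsto432+333
\end{array}\]}%
The first map is injective, as one sees from the coefficients of $33$, $222$, $321$, $411$, $51$ in turn. A vector in the kernel of the second involves neither $43$ nor $52$, by the coefficients of $44$ and $53$. Its coefficients at $421$, $331$, $322$ then have pairwise sums zero, so they vanish, and finally so does its coefficient at $511$. This proves (i).

The third map is $\g^1(1)\to\g^1(3)$. As $p=3$, its image is killed by the linear form with value $1$ on $54$, $522$, $333$ and value $-1$ on $531$, $441$, $432$. This form is non-zero on every root vector, which gives (ii).

The Lie algebra $\g$ has a non-degenerate invariant form, so injectivity on $\g(-2)$ gives $[\g(0),e_0]=\g(2)$. Hence both elements lie in $Y_\tau$. If they were conjugate, then by (H2) we would have $e_0+e_\beta=ul\cdot e_0$ with $u\in U_\tau$ and $l\in L_\tau$. Degree $2$ gives $l\cdot e_0=e_0$, and degree $3$ gives $e_\beta\in[\g(1),e_0]$, contrary to (ii).
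\end{proof}

Thus the stratum that splits consists of the orbit $A_7$ of $e_0$ and the orbit of $e_0+e_\beta$. The latter is the orbit $(A_7)_3$, and this may be taken as its definition here.

\subsection{Standard triples and $G$-cr subalgebras}\label{ss:cr}

Following McNinch \cite{McN07}, a subalgebra is \emph{$G$-cr} if, whenever it lies in $\Lie(P)$ for a parabolic subgroup $P$, it lies in the Lie algebra of a Levi factor of $P$. It is \emph{$G$-irreducible} if it lies in no proper parabolic subalgebra. We use three facts from \cite[Theorem~1 and Lemma~4]{McN07}.
\begin{itemize}
\item[(M1)] A triple is $G$-cr if and only if its $G$-orbit in $\g^3$ is closed.
\item[(M2)] The Lie algebra of a $G$-cr subgroup is $G$-cr.
\item[(M3)] For a Levi subgroup $L$, a subalgebra of $\Lie(L)$ is $G$-cr if and only if it is $L$-cr.
\end{itemize}

Every $e\in\cN$ is \emph{distinguished} in $\l=\Lie(L)$ for some Levi subgroup $L$, meaning that $Z(L)^\circ$ is a maximal torus of $C_G(e)$. The derived group of $L$ is a direct product $L_1\times\dots\times L_r$ of simple, simply connected groups. We have $e=\sum e_i$ with $e_i$ distinguished in $\l_i=\Lie(L_i)$. A cocharacter $\tau$ of such a derived group with $e\in\g(2;\tau)$ is \emph{associated} to $e$.

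If $p$ is good, associated cocharacters exist, form one $C_G(e)$-class, are Dynkin cocharacters, and satisfy $\g_e\subseteq\g(\geq0;\tau)$. If in addition $G$ is not of type $A$, then $C_G(e)$ is smooth and $C_G(e)\cap L_\tau$ is reductive with Lie algebra $\g_e(0)$. For these facts see \cite[Section~5]{Jan04} and \cite{Pre03}.

Suppose now that $e\in\cN_p$ and that $p$ is good for $L$. For each $i$ there is a homomorphism $\rho_i:\SL_2\to L_i$ with $L_i$-cr image and $d\rho_i(E)=e_i$, whose restriction to the diagonal torus is associated to $e_i$. In type $A$ it is a restricted irreducible representation, and otherwise it is given by \cite[Proposition~33 and Theorem~52]{McN05}.

\begin{defn}
Let $\rho=(\rho_1,\dots,\rho_r)$. We call $(e,\bar h,\bar f)=d\rho(E,H,F)$ a \emph{standard triple} through $e$. Its \emph{cocharacter} $\tau$ is the restriction of $\rho$ to the diagonal torus.
\end{defn}

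A standard triple is restricted, $\bar f$ is conjugate to $e$, and $\tau$ is a Dynkin cocharacter of $L$ and hence of $G$. By (M2) each $d\rho_i$ is $L_i$-cr, and so is $L_i$-irreducible since $e_i$ is distinguished. Thus standard triples are $G$-cr by (M3). When $p$ is good for $G$, a standard triple is determined by $e$ and $\tau$, because $\g_e(-2)=0$. In that case the standard triples through $e$ form one $C_G(e)$-class.

\begin{prop}\label{prop:irr}
Suppose $p$ is good and $\phi=(e,h,f)$ is $G$-irreducible. Then either $G=\SL_p$ and $\phi$ is an irreducible representation, or $\phi$ is standard and $e$ is distinguished in $\g$.
\end{prop}

\begin{proof}
A simple $\fsl_2$-module has dimension at most $p$, and is restricted if its dimension is less than $p$ \cite[Section~5]{Jan98}. This settles type $A$. In the other types $\g$ has trivial centre.

If $x\in\g$ centralises $e,h,f$, then so do its semisimple and nilpotent parts. As $p$ is good, the centraliser of a non-zero semisimple element is a proper Levi subalgebra, and that of a non-zero nilpotent element lies in a proper parabolic subalgebra. Hence $x=0$. In particular $\xi_\phi=0$, and $e,f\in\cN_p$.

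Let $\tau$ and $\tau'$ be associated to $e$ and $f$. The intersection $P_\tau\cap P_{\tau'}$ contains a maximal torus. Choose $u\in U_\tau$ and $u'\in U_{\tau'}$ so that $\lambda=u\cdot\tau$ and $\lambda'=u'\cdot\tau'$ are cocharacters of this torus. They define the same filtrations as $\tau$ and $\tau'$. Apply Lemma~\ref{lem:filt} to $(e,h,f)$ and $(f,-h,e)$. It shows that the $\lambda$-weights in $e,h,f$ are at least $2,0,-2$ respectively, and the $\lambda'$-weights are at least $-2,0,2$. So the triple lies in $\Lie(P_{\lambda+\lambda'})$, and irreducibility forces $\lambda'=-\lambda$. Therefore $e,h,f$ are homogeneous of $\lambda$-weights $2,0,-2$.

Now $u^{-1}\cdot e$ lies in both $\g(2;\tau)$ and $e+\g(\geq3;\tau)$, so $u$ fixes $e$ and $\lambda$ is associated to $e$. Let $(e,\bar h,\bar f)$ be the standard triple with cocharacter $\lambda$. Then $h-\bar h$ centralises $e,h,f$, so $h=\bar h$. Hence $f-\bar f\in\g_e(-2)=0$. Finally, a standard triple lies in a Levi subalgebra in which $e$ is distinguished, and this must be $\g$.
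\end{proof}

\section{Triples through elements of $\cV$}

Fix $0\neq e\in\cV'$, distinguished in $\l=\Lie(L)$. For bad $p$ we take the following from the list of orbits in \cite[Lemma~2.1]{GPST}. If $p=3$, every factor of $L$ has type $A_1$. If $(G,p)=(E_8,5)$, every factor has type $A_1$, $A_2$, $A_3$ or $D_4$, and in a factor $D_4$ the class is $D_4(a_1)$. So $p$ is always good for $L$, and we may fix $\rho$, $\tau$ and $(e,\bar h,\bar f)$ as in Section~\ref{ss:cr}. All gradings in this section are by $\tau$.

\begin{lemma}\label{lem:tilt}
The $\tau$-weights on $\g$ are at most $2p-3$. Moreover, $\g$ is a tilting module for $\SL_2$ via $\rho$, unless $(G,p)=(G_2,3)$ and $e$ is a short root element.
\end{lemma}

We prove this in the next two subsections. Recall that an $\SL_2$-module with weights at most $p-1$ is tilting, and that tensor products and direct summands of tilting modules are tilting \cite[II.E]{Jan03}.

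\subsection{Bad characteristic}

In $G_2$ the weights are at most $2$ for a long root element and at most $3$ for a short one, which suffices. Let $G$ be of another type. The algebra $\l$ is the direct sum of its centre and the $\l_i$. Each $\l_i$ is a summand of $V_i\otimes V_i^*$, where the natural module $V_i$ has weights at most $p-1$. So $\l$ is tilting. Its weights are at most $2$ if $p=3$, and at most $6$ if $p=5$.

Every other weight space $W$ of $Z(L)^\circ$ on $\g$ is an irreducible $L$-module \cite{ABS90}, hence a tensor product of irreducible $L_i$-modules. Its lowest weight is a root $\gamma$. The simple roots of $L$ together with $\gamma$ are linearly independent and have pairwise non-positive inner products, so they form a Dynkin diagram.

If $p=3$, the highest $\tau$-weight of each tensor factor is at most the multiplicity of the corresponding edge at $\gamma$. These numbers are at most $2$ and have sum at most $3$.

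If $p=5$, a non-trivial tensor factor has highest $\tau$-weight $s$ when $\gamma$ is joined to an end node of $A_s$. The weight is $4$ when $\gamma$ is joined to the middle node of $A_3$ or an end node of $D_4$. A connected diagram has at most one branch node, so $4$ occurs at most once. Thus the sum is at most $7$ if $\gamma$ has at most two neighbours. If $\gamma$ is itself the branch node, the sum is at most $1+2+3$.

In all cases $W$ is tilting with weights at most $2p-3$.

\subsection{Good characteristic}

If $G=\SL(V)$, then $V$ is a sum of irreducible modules of dimension less than $p$. So $V\otimes V^*$ is tilting with weights at most $2p-4$. Projection onto one irreducible summand of $V$ has non-zero trace, so $\g$ is a direct summand of $V\otimes V^*$.

In the other types, $\g$ is tilting with weights at most $2p-2$ by results of Seitz and McNinch \cite[Theorem~1.1]{Sei00}, \cite{McN05}. Suppose $0\neq x\in\g(2-2p)$. Since $\ad e$ is injective in negative degrees and $e^{[p]}=0$, the element $(\ad e)^{p-1}x$ is a non-zero member of
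\[ \mathfrak r=\g_e(0)\cap[e,\g]. \]
This is a $C$-stable ideal of $\Lie(C)=\g_e(0)$, and $C$ is reductive with maximal torus $S=Z(L)^\circ$. If $\mathfrak r$ contains a root vector of $C$, it contains the corresponding coroot, which is non-zero as $p$ is odd. So in any case $\mathfrak r$ contains some $0\neq z\in\Lie(S)$.

Taking $S$-invariants gives $z\in[e,\l]\subseteq\bigoplus\l_i$. As $z$ is central in $\l$, some $\l_i$ has non-zero centre. In good characteristic this means $L_i=\SL_{mp}$, and $m=1$ because $e_i$ is regular with $e_i^{[p]}=0$. This contradicts $e\in\cV$ and completes the proof of Lemma~\ref{lem:tilt}.

\subsection{The classification}

\begin{lemma}\label{lem:struct}
The following hold.
\begin{enumerate}
\item $\g_e\subseteq\g(\geq0)$, $\g_{\bar f}\subseteq\g(\leq0)$ and $\g_e(0)\cap[e,\g]=0$.
\item $C_G(e)$ is smooth and contained in $P_\tau$.
\item The number of Jordan blocks of $\ad e$ of size $p-1$ is $\dim\g_e(p-2)-\dim\g_e(p)$.
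\end{enumerate}
\end{lemma}

\begin{proof}
The assertion about $\bar f$ follows from that about $e$ by applying a Weyl element of $\rho(\SL_2)$.

Suppose $\g$ is tilting. Its indecomposable summands are simple modules $L(n)$ with $n\leq p-1$ and modules $T(n)$ with $p\leq n\leq2p-3$. On $L(n)$ the element $e$ has one Jordan block, running from weight $-n$ to weight $n$. The module $T(n)$ has dimension $2p$ and is projective for the Frobenius kernel. So on $T(n)$ there are two blocks of size $p$, running from $-n$ to $2p-2-n$ and from $n+2-2p$ to $n$. This gives (i), and also $[\g(i),e]=\g(i+2)$ for $i\geq0$.

In particular $C_G(e)\subseteq P_\tau$, by Section~\ref{ss:strata}. As $P_\tau\cdot e\subseteq\g(\geq2)$, we have
\[ \dim C_G(e)\geq\dim\g(\geq0)-\dim\g(\geq2)=\dim\g_e, \]
which proves smoothness. Only $L(p-2)$ and $T(p)$ contribute to $\g_e(p-2)$, and only $T(p)$ contributes to $\g_e(p)$. This gives (iii).

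It remains to treat $e=e_\alpha$ in $G_2$ with $p=3$, where $\alpha$ and $\beta$ are the short and long simple roots. Here $\g(2)=\kk e$ and $\g(-2)=\kk\bar f$. The algebra $\g_e$ is spanned by $\ker d\alpha$ and the root vectors for
\[ \pm(3\alpha+2\beta),\quad 2\alpha+\beta,\quad -\alpha-\beta,\quad \alpha,\quad 3\alpha+\beta,\quad -\beta, \]
which have weights $0,0,1,1,2,3,3$. The corresponding torus and root subgroups all fix $e$; for $2\alpha+\beta$ and $-\alpha-\beta$ this is because the structure constant is $\pm3$. The Jordan type of $\ad e$ is $(3^3,1^5)$. All three statements follow.
\end{proof}

Since $\tau$ normalises $C_G(e)\subseteq P_\tau$, we have $C_G(e)=C\ltimes U_e$, where $U_e=C_G(e)\cap U_\tau$ is connected with Lie algebra $\g_e(>0)$. The group $C$ fixes $\bar h$, and it fixes $\bar f$ because $\g_e(-2)=0$.

\begin{prop}\label{prop:class}
The map $v\mapsto(e,\bar h,\bar f+v)$ induces a bijection from the $C$-orbits on $M_e$ to the $C_G(e)$-classes of triples through $e$.
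\end{prop}

\begin{proof}
Each $v\in\g_e(p-2)$ does give a triple. Conversely, let $(e,h,f)$ be any triple. By Lemma~\ref{lem:filt}, $h\in\bar h+\g_e$ and $f\in\g(\geq-2)$. In terms of graded components,
\[ h_0-\bar h=[e,f_{-2}-\bar f]\in\g_e(0)\cap[e,\g]=0. \]
So $h_0=\bar h$ and $f_{-2}=\bar f$.

Thus $h$ lies in the Lie algebra of the connected solvable group $\tau(\Gm)U_e$. Its semisimple part is tangent to a maximal torus of this group \cite[11.8]{Bor91}, and is congruent to $\bar h$ modulo $\g_e(>0)$. After conjugating by $U_e$, the Jordan decomposition of $h$ is therefore $\bar h+n$ with $n\in\g_e(>0)$. As $[\bar h,n]=0$, the bound in Lemma~\ref{lem:tilt} gives $n\in\g(p)$.

Since $f$ is an eigenvector of $\ad h$, we have $[\bar h,f]=-2f$ and $[n,f]=0$. The first equation gives $f=\bar f+v$ with $v\in\g(p-2)$. The second, in degree $p-2$, gives $[n,\bar f]=0$. Hence $n=0$ by Lemma~\ref{lem:struct}(i). So $h=\bar h$, and then $[e,v]=0$.

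Two triples of this form can be conjugate only under the stabiliser of $e$ and $\bar h$. This is $C(U_e\cap Q)$, where $Q=C_{U_\tau}(\bar h)$ is the product of the root subgroups of $\tau$-weight $p$. Let $u=\prod x_\alpha(t_\alpha)\in Q$ and put $y=\sum t_\alpha e_\alpha\in\g(p)$. Then
\[ u\cdot x=x+[y,x]\qquad\text{for all }x\in\g(\geq-2), \]
because all further terms have degree at least $2p-2$. So $u$ fixes $e$ exactly when $y\in\g_e(p)$, and then it sends $\bar f+v$ to $\bar f+v-[\bar f,y]$. The orbits of $U_e\cap Q$ are thus the cosets of $[\bar f,\g_e(p)]$ in $\g_e(p-2)$, as required.
\end{proof}

\begin{prop}\label{prop:zero}
Let $v\in\g_e(p-2)$. Then $\bar f+v\in\cV$ if and only if $v\in[\bar f,\g_e(p)]$.
\end{prop}

\begin{proof}
Put $f=\bar f+v$. If $v\in[\bar f,\g_e(p)]$, then $f$ is conjugate to $\bar f$ and hence to $e$.

Conversely, suppose $f\in\cV$. For $t\neq0$ the element $t^2\tau(t)\cdot f=\bar f+t^pv$ lies in $G\cdot f$. So $\bar f$, and with it $e$, lies in $\overline{G\cdot f}$. As $f$ belongs to a triple, $f\in\cV'$. We may therefore apply Proposition~\ref{prop:class} and the same argument to $(f,-\bar h,e)$, obtaining $f\in\overline{G\cdot e}$. Hence $f$ is conjugate to $\bar f$, and the whole line $\bar f+\kk v$ lies in $G\cdot\bar f$.

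By smoothness of the centraliser, the tangent space to this orbit at $\bar f$ is $[\bar f,\g]$. So $v=[\bar f,y]$ for some $y\in\g(p)$. Then
\[ 0=[e,v]=[\bar h,y]+[\bar f,[e,y]]=[\bar f,[e,y]], \]
and Lemma~\ref{lem:struct}(i) gives $[e,y]=0$.
\end{proof}

\begin{example}
If all $\tau$-weights on $\g$ are even, then $M_e=0$, and Kostant's theorem holds for $e$ with no condition on $f$. An instance is the class $E_8(a_7)$ for $p=7$. On the other hand, for a root element of $E_8$ with $p=3$, the space $M_e=\g(1)$ is the $56$-dimensional module for $C=E_7$. Its quartic invariant shows that there are infinitely many classes of triples through $e$.
\end{example}

\begin{example}
Let $G$ be classical. The tensor product of Jordan blocks of sizes $a,b\leq p$ has a block of size $p-1$ exactly when $a+b=p$, and then $a\neq b$. So Kostant's theorem holds for $e\in\cV$ if and only if no two parts of its partition add up to $p$.
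\end{example}

\section{Orbits outside $\cV$}

The group $A=\PGL_2(\kk)$ acts on $\fsl_2$, so a triple $\phi$ has \emph{twists} $\phi\circ a$ for $a\in A$. They all span the same subalgebra. Let $A_\phi$ be the set of $a$ for which $\phi\circ a$ is $G$-conjugate to $\phi$. This is a constructible subgroup of $A$, hence is closed, and it stabilises the subspace $\ker\xi_\phi$.

We say that $\phi$ has \emph{generic orbit} $\cO$ if $\phi(x)\in\cO$ for all $x$ in a dense open subset of the nilpotent cone of $\fsl_2$.

\begin{lemma}\label{lem:twist}
Suppose $\phi$ has generic orbit $\cO$ and $A_\phi\neq A$. Then the twists $(e,h,f)$ of $\phi$ with $e,f\in\cO$ fall into infinitely many $G$-classes.
\end{lemma}

\begin{proof}
Both $\phi(aE)$ and $\phi(aF)$ lie in $\cO$ for all $a$ in a dense open subset of $A$. The $G$-classes of twists correspond to the cosets $A_\phi a$. As $\dim A_\phi<\dim A$, finitely many cosets cannot cover this subset.
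\end{proof}

\subsection{Lifting to characteristic zero}\label{ss:lift}

Let $R$ be the ring of Witt vectors of $\kk$, with fraction field $K$. Let $G_R$ be the Chevalley group scheme with special fibre $G$, and let $\g_R$ be its Lie algebra. A triple in $\g$ is \emph{liftable} if it is the reduction of a triple in $\g_R$.

\begin{prop}\label{prop:lift}
Suppose $(G,p)\neq(G_2,3)$, and let $\tau$ be a Dynkin cocharacter of the split maximal torus. There is a triple $(x,d\tau(1),y)$ in $\g_R$ such that $x$ lies in the dense $L_\tau$-orbit on $\g_{\bar K}(2)$ and reduces to an element of $\g(2)^{ss}$.
\end{prop}

\begin{proof}
We work first over $\bar K$, and put $\tilde h=d\tau(1)$. Let $\Omega$ be the dense orbit. Each $x\in\Omega$ lies in a unique triple $(x,\tilde h,y)$, and $y\in\g_{\bar K}(-2)$ \cite{Kos59}.

Normalise the invariant form so that $(h_\alpha,h_\alpha)=2$ for long roots $\alpha$. It is then integral on the coroot lattice. Moreover $(e_\alpha,e_{-\alpha})=\frac12(h_\alpha,h_\alpha)\in\{1,2,3\}$, with $3$ occurring only in $G_2$. So the form pairs $\g_R(2)$ and $\g_R(-2)$ perfectly. Pairing with $\tau$ gives a character of the maximal torus orthogonal to the coroots of $L_\tau$. It extends to a character $\chi$ of $L_\tau$ with $d\chi=(\tilde h,\cdot)$.

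Fix a $K$-point $x_1\in\Omega$, and suppose $c\in L_\tau$ fixes $x_1$. Then $c$ fixes the triple of $x_1$, so it commutes with the corresponding image of $\SL_2$. A Weyl element of that group normalises $L_\tau$ and negates $\tilde h$, so it inverts $\chi$. Hence $\chi(c)^2=1$. Therefore
\[ \Delta(l\cdot x_1)=\chi(l)^2\qquad(l\in L_\tau) \]
defines an invertible regular function on $\Omega$, which is a rational function on $\g_K(2)$. Let $x\in\Omega$ have triple $(x,\tilde h,y)$. Differentiating the identity $\Delta(l\cdot x)=\chi(l)^2\Delta(x)$ gives, for $z\in\g_{\bar K}(0)$,
\[ \frac{d\Delta_x([z,x])}{\Delta(x)}=2(\tilde h,z)=2([x,y],z)=2(y,[z,x]). \]
The elements $[z,x]$ fill $\g_{\bar K}(2)$, so $2(y,\cdot)=d\Delta_x/\Delta(x)$ on that space.

Write $\Delta$ as a constant multiple of $a/b$, where $a$ and $b$ are polynomials over $R$ with non-zero reductions. Choose $e\in\g(2)^{ss}$ at which neither reduction vanishes. The lifts of $e$ to $\g_R(2)$ are Zariski dense in $\g_{\bar K}(2)$, so some lift $x$ lies in $\Omega$. Now $a(x)$ and $b(x)$ are units, so
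\[ 2(y,\cdot)=\frac{da_x}{a(x)}-\frac{db_x}{b(x)} \]
maps $\g_R(2)$ into $R$. As $p$ is odd, $y\in\g_R(-2)$.
\end{proof}

\begin{cor}\label{cor:generic}
Let $\cO\neq(A_7)_3$ be a nilpotent orbit, assumed regular if $(G,p)=(G_2,3)$. Then there is a liftable triple $(e,h,f)$ with generic orbit $\cO$ such that $e\in\cO$ and $h^{[p]}=h$.
\end{cor}

\begin{proof}
The orbit $A_7$ for $(E_8,3)$ is covered by the result for the regular orbit of the Levi factor $\SL_8$, so we exclude it. In the other cases there is a triple $\tilde\phi$ in $\g_R$ whose reduction $\phi=(e,h,f)$ has $e\in\cO$ and $h^{[p]}=h$, and for which the orbit of $\tilde\phi(E)$ over $\bar K$ has dimension $\dim\cO$. For the regular orbit of $G_2$, take
\[ \tilde\phi=(e_{\alpha_1}+e_{\alpha_2},\ 6h_{\alpha_1}+10h_{\alpha_2},\ 6e_{-\alpha_1}+10e_{-\alpha_2}). \]
Otherwise $\cO$ is a whole stratum by Section~\ref{ss:strata}, and Proposition~\ref{prop:lift} applies.

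Every non-zero nilpotent $z\in\fsl_2$ lifts to an $\SL_2(R)$-conjugate $\tilde z$ of $E$. The element $\tilde\phi(\tilde z)$ is conjugate to $\tilde\phi(E)$ over $\bar K$. So $\phi(z)$ is nilpotent, and semicontinuity of stabiliser dimension over $R$ gives $\dim G\cdot\phi(z)\leq\dim\cO$. The nilpotent cone of $\fsl_2$ is irreducible and $\cN$ has finitely many orbits, so $\phi$ has some generic orbit $\cO'$. Then $e\in\overline{\cO'}$ and $\dim\cO'\leq\dim\cO$, whence $\cO'=\cO$.
\end{proof}

\begin{lemma}\label{lem:liftcr}
If $\phi$ is liftable and $G$-cr, then $A_\phi=A$.
\end{lemma}

\begin{proof}
Let $\tilde\phi$ be a lift of $\phi$, and lift a given $a\in A$ to $\tilde a\in\SL_2(R)$. The triples $\tilde\phi$ and $\tilde\phi\circ\tilde a$ are conjugate over $\bar K$. So each element of $R[\g_R^3]^{G_R}$ takes the same value on them, and hence on $\phi$ and $\phi\circ a$. By Seshadri \cite[Theorem~3]{Ses77}, these invariants separate disjoint closed orbits in every geometric fibre. The orbits of $\phi$ and $\phi\circ a$ are closed by (M1), so they coincide.
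\end{proof}

\subsection{Infinite families within one orbit}

\begin{prop}\label{prop:inf}
Let $\cO\neq(A_7)_3$ be a nilpotent orbit not contained in $\cV$. Then there are infinitely many $G$-classes of non-$G$-cr triples $(e,h,f)$ with $e,f\in\cO$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:twist}, it is enough to find a non-$G$-cr triple $\phi$ with generic orbit $\cO$ and $A_\phi\neq A$.

First suppose $\cO\not\subseteq\cN_p$. If $(G,p)=(G_2,3)$, this means that $\cO$ is regular. Take $\phi$ from Corollary~\ref{cor:generic}. The subspace $\ker\xi_\phi$ contains $H$ but not $E$. Since $A$ acts irreducibly on $\fsl_2$, we get $A_\phi\neq A$. By Lemma~\ref{lem:liftcr}, $\phi$ is not $G$-cr.

For the remaining cases let $\psi:\fsl_2\to\fsl_p$ be the baby Verma module with basis $v_0,\dots,v_{p-1}$ and action
\[ Ev_i=v_{i+1},\qquad Hv_i=2iv_i,\qquad Fv_i=-i(i-1)v_{i-1}, \]
where $v_{-1}=v_p=0$. It is restricted and $\psi(E)$ is regular, so its generic orbit is the regular one. The element $\psi(F)$ has rank $p-2$. The module is indecomposable and has the proper submodule $\langle v_1,\dots,v_{p-1}\rangle$.

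Suppose that $e=\sum e_i\in\cO$ is distinguished in $\Lie(L)$, where $L_1=\SL_p$. Put $\phi_1=\psi$. For $i>1$, let $\phi_i$ be given by Corollary~\ref{cor:generic} for the orbit $L_i\cdot e_i$; these factors are not of type $G_2$ or $E_8$. Then $\phi=\sum\phi_i$ has generic orbit $\cO$, and $\phi(E)\in\cO$. It is not $L$-cr because $\psi$ is not semisimple, so it is not $G$-cr by (M3). The element $\phi(F)$ is centralised by $Z(L)^\circ$ and by a non-trivial torus of $L_1$. Its centraliser thus has larger rank than $C_G(e)$, so $\phi(F)\notin\cO$. Hence $A_\phi$ does not contain the automorphism exchanging $E$ and $F$.

Finally, let $\cO$ be subregular with $(G,p)=(G_2,3)$. This orbit contains the regular nilpotent elements of the long root subalgebra $\fsl_3$ \cite[Section~4]{GPST}. Take $\phi=\psi$ in that subalgebra. Its generic orbit is $\cO$, and $A_\phi\neq A$ because $\phi(F)$ is a root element. As observed in \emph{loc.\ cit.}, $\phi$ is not $G$-cr: it lies in a proper parabolic subalgebra, while no proper Levi subalgebra meets $\cO$.
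\end{proof}

\begin{prop}\label{prop:A7}
Let $(G,p)=(E_8,3)$ and $e\in\cO=(A_7)_3$.
\begin{enumerate}
\item There are infinitely many $C_G(e)$-classes of triples through $e$.
\item The number of these classes with $f\in\cO$ is zero or infinite.
\end{enumerate}
\end{prop}

\begin{proof}
We use the notation of Lemma~\ref{lem:A7}, with $e=e_0+e_\beta$. The component of $e^{[3]}$ in $\g^0$ is $e_0^{[3]}\neq0$, so $\cO$ does not meet $\cN_3$. Put $\sigma=\tau-\nu$, so that $e\in\g(2;\sigma)$. We claim that
\begin{equation}\label{eq:A7}
\g_e(-6;\sigma)=0\qquad\text{and}\qquad\g_e(0;\sigma)\subseteq\g^1+\g^2+\g^3.
\end{equation}
Let $0\neq x\in\g_e(m;\sigma)$, and write $x=\sum x_j$ with $x_j\in\g^j(m+j)$. The non-zero component with least $j$ commutes with $e_0$. For $m=-6$ this contradicts Lemma~\ref{lem:A7}(i). For $m=0$ the same lemma gives $x_j=0$ for $j<0$, and so $x_0=c\,d\nu(1)$ for some $c\in\kk$. The component of $[x,e]$ in $\g^1$ is then $ce_\beta+[x_1,e_0]$, so $c=0$ by Lemma~\ref{lem:A7}(ii). This proves \eqref{eq:A7}.

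(i) By \eqref{eq:A7}, the element $h=d\sigma(1)$ is orthogonal to $\g_e$ under the invariant form. Hence $h\in[e,\g]$, and there is a triple $\phi=(e,h,f)$ with $f\in\g(-2;\sigma)$. The subspace $\ker\xi_\phi$ contains $H$ but not $E$. It is therefore not stable under the one-dimensional unipotent group $U\subseteq A$ fixing $E$. So $U\cap A_\phi$ is finite, and the twists of $\phi$ by $U$ give infinitely many classes of triples through $e$.

(ii) By \eqref{eq:A7}, $\g_e(0;\sigma)$ consists of nilpotent elements. So no non-trivial torus centralises both $e$ and $\sigma$. Thus $\sigma(\Gm)$ is a maximal torus of $N_G(\kk e)=\sigma(\Gm)C_G(e)$.

Suppose $(e,h,f)$ is a triple with $f\in\cO$, and that there are only finitely many classes of such triples. The scalars $t$ for which $(te,h,t^{-1}f)$ is conjugate to $(e,h,f)$ then form a subgroup of finite index in $\kk^\times$, which must be $\kk^\times$ itself. The elements of $G$ that realise these conjugacies form a closed subgroup of $N_G(\kk e)$ mapping onto $\Gm$, so it contains a non-trivial torus. After conjugating by $C_G(e)$, we may take this torus to be $\sigma(\Gm)$. Then $f\in\g(-2;\sigma)$, and so $f^{[3]}=\xi_\phi(F)\in\g_e(-6;\sigma)=0$, where now $\phi=(e,h,f)$. This contradicts $f\in\cO$.
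\end{proof}

\section{Proof of Theorems \ref{thm:sets}, \ref{thm:all} and \ref{thm:cr}}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The only triple through $0$ is the zero triple, so let $e\neq0$. The first two assertions of (i) are Propositions~\ref{prop:class} and~\ref{prop:zero}. The third follows from Lemma~\ref{lem:struct}, since $\ad\bar f$ is injective on $\g(p)$. Part (ii) follows from Propositions~\ref{prop:inf} and~\ref{prop:A7}(i). For the last statement, recall that $(\tilde A_1)_3$ admits no triple, and note that a linear action has a single orbit only on the zero space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
Suppose $\X\subseteq\cV$. By Theorem~\ref{thm:all}(i), every triple $(e,h,f)$ with $e,f\in\X$ is $C_G(e)$-conjugate to a fixed standard triple through $e$. So $\X$ is monogamous and $A_1$-$G$-cr, and it supports finitely many classes of triples. If instead $\X$ contains an orbit outside $\cV$ other than $(A_7)_3$, all three properties fail by Proposition~\ref{prop:inf}. This proves (ii).

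If $\X\subseteq\cV'$, then $\kappa_\X$ is also surjective, because a standard triple has $\bar f$ conjugate to $e$. Conversely, suppose $\kappa_\X$ is bijective. Surjectivity excludes $(\tilde A_1)_3$ from $\X$, and injectivity excludes every orbit outside $\cV$ except possibly $(A_7)_3$. If $\X$ contains that orbit, there is a triple $(e,h,f)$ with $e\in(A_7)_3$ and $f\in\X$. By Proposition~\ref{prop:A7}(ii) and injectivity, $f\notin(A_7)_3$, so $f\in\cV'$. But then $(f,-h,e)$ and a standard triple through $f$ are non-conjugate and have the same image under $\kappa_\X$. This contradiction proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cr}]
A sum of triples of the stated form is $L$-irreducible, hence $G$-cr by (M3). Conversely, let $\phi$ be $G$-cr, and let $L$ be a minimal Levi subgroup whose Lie algebra contains the image of $\phi$. By (M3) and minimality, $\phi$ is $L$-irreducible. Since $\fsl_2$ is perfect, $\phi=\sum\phi_i$ with $\phi_i:\fsl_2\to\l_i$, and each $\phi_i$ is $L_i$-irreducible. Proposition~\ref{prop:irr} now gives the general description.

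If $\phi$ is restricted, so is each $\phi_i$. The only restricted simple module of dimension $p$ is $L(p-1)$, which gives a standard triple through a regular element of $\fsl_p$. Hence every $\phi_i$ is standard through a distinguished element, and $\phi$ is standard. We saw in Section~\ref{ss:cr} that standard triples are restricted and $G$-cr, and that those through a given $e\in\cN_p$ form exactly one $C_G(e)$-class. The bijection follows.
\end{proof}

{\footnotesize
\begin{thebibliography}{McN07}

\bibitem[ABS90]{ABS90} H.~Azad, M.~Barry and G.~Seitz, \emph{On the structure of parabolic subgroups}, Comm. Algebra \textbf{18} (1990), 551--562.

\bibitem[Bor91]{Bor91} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[CP13]{CP13} M.~C.~Clarke and A.~Premet, \emph{The Hesselink stratification of nullcones and base change}, Invent. Math. \textbf{191} (2013), 631--669.

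\bibitem[GP22]{GP} S.~M.~Goodwin and R.~Pengelly, \emph{On $\mathfrak{sl}_2$-triples for classical algebraic groups in positive characteristic}, Transform. Groups (2022), doi:10.1007/s00031-022-09722-y.

\bibitem[GPST]{GPST} S.~M.~Goodwin, R.~Pengelly, D.~I.~Stewart and A.~R.~Thomas, \emph{Monogamous subvarieties of the nilpotent cone}, Pacific J. Math. \textbf{336} (2025), 161--180; arXiv:2406.20025.

\bibitem[Hes79]{Hes79} W.~H.~Hesselink, \emph{Desingularizations of varieties of nullforms}, Invent. Math. \textbf{55} (1979), 141--163.

\bibitem[Jan98]{Jan98} J.~C.~Jantzen, \emph{Representations of Lie algebras in prime characteristic}, in: Representation theories and algebraic geometry, Kluwer, 1998, 185--235.

\bibitem[Jan03]{Jan03} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Jan04]{Jan04} J.~C.~Jantzen, \emph{Nilpotent orbits in representation theory}, in: Lie theory, Progr. Math. 228, Birkh\"auser, 2004, 1--211.

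\bibitem[Kac80]{Kac80} V.~G.~Kac, \emph{Some remarks on nilpotent orbits}, J. Algebra \textbf{64} (1980), 190--213.

\bibitem[Kos59]{Kos59} B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem[LS12]{LS12} M.~W.~Liebeck and G.~M.~Seitz, \emph{Unipotent and nilpotent classes in simple algebraic groups and Lie algebras}, Amer. Math. Soc., 2012.

\bibitem[McN05]{McN05} G.~J.~McNinch, \emph{Optimal $\mathrm{SL}(2)$-homomorphisms}, Comment. Math. Helv. \textbf{80} (2005), 391--426.

\bibitem[McN07]{McN07} G.~J.~McNinch, \emph{Completely reducible Lie subalgebras}, Transform. Groups \textbf{12} (2007), 127--135.

\bibitem[Pre03]{Pre03} A.~Premet, \emph{Nilpotent orbits in good characteristic and the Kempf--Rousseau theory}, J. Algebra \textbf{260} (2003), 338--366.

\bibitem[PS19]{PS19} A.~Premet and D.~I.~Stewart, \emph{Classification of the maximal subalgebras of exceptional Lie algebras over fields of good characteristic}, J. Amer. Math. Soc. \textbf{32} (2019), 965--1008.

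\bibitem[SK77]{SK77} M.~Sato and T.~Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. \textbf{65} (1977), 1--155.

\bibitem[Sei00]{Sei00} G.~M.~Seitz, \emph{Unipotent elements, tilting modules, and saturation}, Invent. Math. \textbf{141} (2000), 467--502.

\bibitem[Ses77]{Ses77} C.~S.~Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. \textbf{26} (1977), 225--274.

\bibitem[ST18]{ST18} D.~I.~Stewart and A.~R.~Thomas, \emph{The Jacobson--Morozov theorem and complete reducibility of Lie subalgebras}, Proc. Lond. Math. Soc. \textbf{116} (2018), 68--100.

\end{thebibliography}}

\end{document}
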